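\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\ggl}{\mathfrak{gl}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\gpsl}{\mathfrak{psl}}
\newcommand{\gosp}{\mathfrak{osp}}
\newcommand{\br}{\mathfrak{br}}
\newcommand{\brj}{\mathfrak{brj}}
\newcommand{\el}{\mathfrak{el}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Deo}{\bar{\Delta}}
\newcommand{\Ro}{\bar{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
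\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{plain}
\title{On Kostant root systems for modular and Kac--Moody Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov and Fioresi extended Kostant's theorem on the root systems of Levi factors to complex basic
classical Lie superalgebras. We prove the theorem for all finite dimensional contragredient Lie
superalgebras in characteristic different from $2$, and for the real Kostant roots of all symmetrizable
Kac--Moody superalgebras. In both cases the Levi factor may be replaced by the subalgebra attached to
any subgroup of the root lattice generated by roots. For affine superalgebras we also determine exactly
when the space attached to an imaginary Kostant root is irreducible.
\end{abstract}

\maketitle

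\section{Introduction}

\subsection{Background}
Let $\m$ be a Levi subalgebra of a simple complex Lie algebra $\g$ and let $\gt=\gz(\m)$ be its center.
The eigenspaces of $\gt$ give a decomposition
\begin{equation}\label{krs}
\g=\m\oplus\bigoplus_{\nu\in R}\g_\nu .
\end{equation}
Kostant \cite{Ko} showed that the $\m$-modules $\g_\nu$ are irreducible, that
$[\g_\mu,\g_\nu]=\g_{\mu+\nu}$ for $\mu,\nu,\mu+\nu\in R$, and that strings in $R\cup\{0\}$ have no gaps.
He also studied the maximal subalgebras of Borel and de Siebenthal. For reductive groups, including
those in positive characteristic, irreducibility was treated by Azad, Barry and Seitz \cite{ABS}.

Dimitrov and Fioresi proved the three statements for direct sums of complex reductive Lie algebras and
basic classical Lie superalgebras, with $\ggl(n|n)$ in place of $\gpsl(n|n)$ \cite[Theorem 1.4]{DF1}.
They later reproved this through their theory of generalized root systems \cite{DF2}. These systems are
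finite by definition and were classified by Cuntz and M\"uhlherr \cite{CM}. For affine Lie algebras,
Greenstein found that $\g_\nu$ can be reducible, and that it is irreducible if all root spaces in it are
one dimensional; see the account in \cite[\S1.1]{DF1}.

The theorem of Dimitrov and Fioresi requires that the characteristic be zero, that $\g$ be finite
dimensional, and that $\m$ be the centralizer of a toral subalgebra. This paper removes each of these
requirements. In the affine case it also replaces Greenstein's sufficient condition by a necessary and
sufficient one.

\subsection{Contragredient Lie superalgebras}
Let $\KK$ be an algebraically closed field of characteristic $\neq2$. Let $A=(a_{ij})$ be an $n\times n$
matrix over $\KK$ with $a_{ij}=0\Leftrightarrow a_{ji}=0$, and give each index a parity. The Lie
superalgebra with the usual generators $\h,e_i,f_i$ and the relations of \cite[\S1.2]{Ka} is graded by
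$Q=\ZZ^n$. Its quotient by the largest $Q$-graded ideal meeting $\h$ trivially is the
\emph{contragredient} superalgebra
\[
\g=\h\oplus\bigoplus_{\alpha\in\Delta}\g_\alpha,\qquad \Delta\subset Q\setminus\{0\}.
\]
Thus roots are elements of $Q$ in every characteristic. We allow $\h$ to be enlarged by an even central
direct summand. Throughout the paper $\g$ belongs to one of two classes:
\begin{enumerate}
\item[(F)] $\g$ is finite dimensional;
\item[(KM)] $\KK=\CC$ and $\g$ is a symmetrizable Kac--Moody superalgebra in the sense of \cite{Se}.
\end{enumerate}
Class (F) contains the reductive superalgebras of \cite{DF1}. It also contains the Brown algebras and the
fourteen exceptional superalgebras that exist only in characteristic $3$ or $5$ \cite{BGL}. Class (KM)
contains all symmetrizable Kac--Moody algebras and all symmetrizable affine superalgebras, twisted or not.

In class (KM) a root $\alpha$ is \emph{real} if $\alpha$ or $\alpha/2$ becomes simple after a sequence
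of even and odd reflections, and \emph{imaginary} otherwise. In class (F) all roots are called real.

\begin{definition}\label{def}
Let $L\subset Q$ be a subgroup generated by roots and let $\pi:Q\to Q/L$ be the projection. Set
\[
\m=\h\oplus\bigoplus_{\alpha\in\Delta\cap L}\g_\alpha,\qquad
R=\pi(\Delta)\setminus\{0\},\qquad
\g_\nu=\bigoplus_{\pi(\alpha)=\nu}\g_\alpha\quad(\nu\in R).
\]
The elements of $R$ are the \emph{Kostant roots}. An element of $Q/L$ is \emph{imaginary} if it is zero
or the image of an imaginary root. The other Kostant roots are \emph{real}.
\end{definition}

Decomposition \eqref{krs} holds in this generality. The group $Q/L$ may have torsion, and $\m$ and
$\g_\nu$ may be infinite dimensional. The setting of \cite[Theorem 1.4]{DF1} is the case where $\KK=\CC$,
$\g$ is in class (F), and $L$ is generated by part of a base; see \cite[\S3]{DF1}.

\subsection{Main results}
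Write $\Ro=R\cup\{0\}$.

\begin{theorem}\label{main1}
Let $\g$ be in class {\rm(F)} or {\rm(KM)}, and let $L\subset Q$ be any subgroup generated by roots.
\begin{enumerate}
\item[(i)] If $\nu\in R$ is real, then $\g_\nu$ is an irreducible $\m$-module.
\item[(ii)] Let $\mu,\nu,\mu+\nu\in R$. If one of the three is real, then $[\g_\mu,\g_\nu]\neq0$.
If $\mu+\nu$ is real, then $[\g_\mu,\g_\nu]=\g_{\mu+\nu}$.
\item[(iii)] Let $\nu\in R$, $k\in\ZZ_{>0}$ and $\mu,\mu+k\nu\in\Ro$. If none of $\nu,2\nu,\dots,k\nu$ is
imaginary, then $\mu+j\nu\in\Ro$ for $0\leq j\leq k$.
\item[(iv)] Suppose that all roots of $\m$ are real. Then every relation $\nu_1+\dots+\nu_r=0$ in $R$ lifts
to a relation $\alpha_1+\dots+\alpha_r=0$ in $\Delta$. Moreover, for any $\nu\in R$, the module $\g_\nu$ is
irreducible if all root spaces in it are one dimensional.
\end{enumerate}
\end{theorem}

The last assertion extends Greenstein's condition. In finite dimension the conditions involving
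imaginary roots disappear, and we obtain the following strengthening of \cite[Theorem 1.4]{DF1}.

\begin{theorem}\label{main2}
Let $\g$ be in class {\rm(F)}. Let $\m\supset\h$ be any $Q$-graded subalgebra whose set of roots satisfies
$\Delta_\m=-\Delta_\m$. Then $\m$ is the subalgebra attached to $L=\ZZ\Delta_\m$, and
\begin{enumerate}
\item[(i)] $\g_\nu$ is an irreducible $\m$-module for every $\nu\in R$;
\item[(ii)] $[\g_\mu,\g_\nu]=\g_{\mu+\nu}$ whenever $\mu,\nu,\mu+\nu\in R$;
\item[(iii)] if $\nu\in R$ and $\mu,\mu+k\nu\in\Ro$, where $k>0$ is less than the (possibly infinite) order
of $\nu$, then $\mu+j\nu\in\Ro$ for $0\leq j\leq k$.
\end{enumerate}
\end{theorem}

Now let $\g$ be an indecomposable affine superalgebra in class (KM). Its imaginary roots are the nonzero
multiples of a root $\delta$, so Theorem \ref{main1}(i) leaves out only the Kostant roots $\pi(k\delta)$.
The \emph{components} of $\Delta_\m$ are the classes of the equivalence relation generated by declaring
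$\psi\sim\psi'$ when $\psi+\psi'$ or $\psi-\psi'$ lies in $\Delta\cup\{0\}$.

\begin{theorem}\label{main3}
Let $\g$ be affine, let $L$ be generated by roots with $L\cap\ZZ\delta=0$, and let $\nu=\pi(k\delta)$,
$k\neq0$. Then $\g_\nu$ is irreducible if and only if $\dim\g_{k\delta}=1$ or
\begin{equation}\label{span}
\g_{k\delta}=\sum_{\psi\in\Psi}[\g_{-\psi},\g_{\psi+k\delta}]
\end{equation}
for some component $\Psi$ of $\Delta_\m$.
\end{theorem}

Suppose that $\m$ is the centralizer of a subspace $\gt\subset\h$ and $L=\ZZ\Delta_\m$. Then either
$\delta\in L$ and all Kostant roots are real, or $L\cap\ZZ\delta=0$. So Theorems \ref{main1} and
\ref{main3} decide the irreducibility of every $\g_\nu$, for every such $\gt$, in every symmetrizable
affine superalgebra. We do not treat characteristic $2$, and we give no analog of Theorem \ref{main3} in
indefinite type.

\subsection{Approach}
The proofs rest on two properties of $\g$. First, $Q$ carries a real symmetric form, in general different
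from the invariant form, whose signs detect sums of roots. Second, the bracket of two root spaces is
nonzero whenever the sum of the two roots is a root and one of the three is real.

The first property adapts an axiom of \cite{DF2}, and shortening a sum of roots by means of inner products
is a classical device, also used there. We need the form to be positive only on real roots, and we use
neither bases of $R$ nor orthogonal projections. This is what permits infinite root systems and torsion in
$Q/L$. The passage from connected graphs to irreducible modules follows \cite{DF1}. For complex
semisimple Lie algebras, Theorem \ref{main2}(i) also follows from the argument with minuscule weights in
\cite[\S5]{DF1}.

The second property is well known for complex basic classical superalgebras and for symmetrizable
Kac--Moody algebras. In positive characteristic we prove it by reduction to rank two. Both properties rely
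on the published classifications of the superalgebras involved. Once they are established, the proofs of
the three theorems are uniform.

\subsection{Structure and contents}
Section \ref{roots} establishes the two properties. Section \ref{graphs} attaches a graph to each Kostant
root. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{proofs}, and Theorem \ref{main3} in
Section \ref{affine}. Section \ref{appl} contains applications to arbitrary gradings and to $\gpsl(n|n)$.
The Appendix constructs the forms for the finite root systems.

\subsection{Notation and conventions}
\begin{itemize}
\item[-] $\Deo=\Delta\cup\{0\}$, and $\Delta_\nu=\Delta\cap\pi^{-1}(\nu)$ for $\nu\in R$. We put
$\g_\alpha=0$ for $\alpha\in Q\setminus\Deo$.
\item[-] Each root space is purely even or purely odd, and parity is additive on $Q$.
\item[-] The invariant form is written $(\cdot,\cdot)$. The words \emph{isotropic} and \emph{anisotropic}
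refer to it and are applied to real roots only.
\item[-] The auxiliary form of Proposition \ref{sign} is written $\ip{\cdot}{\cdot}$.
\end{itemize}

\section{Roots of contragredient superalgebras}\label{roots}

We begin with the known facts that will be used.

\begin{enumerate}
\item[(A)] There is an automorphism $\omega$ of $\g$ with $\omega(\g_\alpha)=\g_{-\alpha}$. Real root spaces
are one dimensional, and the negative of a real root is real. If $A$ is symmetrizable, which is automatic in
rank at most $2$, then $\g$ has an even supersymmetric invariant form pairing $\g_\alpha$ and $\g_{-\alpha}$
nondegenerately. See \cite{Ka,Se,BGL,AA}.

\item[(B)] Let $\g$ be in class (F), and let $f:Q\to\RR$ be additive and nonzero on all roots. The roots with
$f>0$ are non-negative integral combinations of a $\ZZ$-basis $\Sigma\subset\Delta$ of $Q$, and $\g$ is
contragredient with simple roots $\Sigma$. See \cite[\S2]{AA} and \cite{BGL,Se}. The possible sets $\Delta$
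are listed in the Appendix.

\item[(C)] Let $\g$ be in class (KM). Isotropic roots are odd. If $\alpha$ is anisotropic, then
$\g_{\pm\alpha}$ generate a copy of $\gsl_2$ or $\gosp(1|2)$ acting locally finitely on $\g$. An
indecomposable $\g$ with an isotropic root is finite dimensional or affine. If $\g$ has no isotropic root,
the invariant form can be chosen real on $Q$ and positive on all real roots. If $\g$ is affine, then
$(\delta,Q)=0$. See \cite{Ho,Se,GK}.

\item[(D)] An affine $\g$ in class (KM) with an isotropic root is of one of two kinds; see \cite{vdL}, and
\cite{GK} for the isomorphism $G(3)^{(2)}\cong G(3)^{(1)}$.

\emph{Untwisted.} Here $Q=\dot Q\oplus\ZZ\delta$ and $\Deo=(\dot\Delta\cup\{0\})+\ZZ\delta$, where
$\dot\Delta\subset\dot Q$ is the root system of a complex superalgebra in class (F). Modulo its center,
$[\g,\g]$ is the loop superalgebra of a simple basic classical superalgebra. If $\dot\h$ is the Cartan
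subalgebra of the latter, then $\g_{k\delta}=\dot\h\otimes t^k$ for $k\ne0$, and no real root vanishes on
$\dot\h$.

\emph{Twisted.} Here $\Deo$ is the union of the sets
\[
\ZZ\delta,\qquad \pm\vep_i\pm\vep_j+q\ZZ\delta\ \ (i\neq j),\qquad \pm2\vep_i+C_i\delta,\qquad
\pm\vep_i+\ZZ\delta,
\]
where $1\leq i,j\leq N$, $q\in\{1,2\}$, and $C_i=-C_i\subset q\ZZ$ may be empty. The last family is omitted in
type $A(2a-1,2b-1)^{(2)}$, and in that type $N\geq3$. All isotropic roots lie in the second family.
\end{enumerate}

In the affine case, for a real root $\psi$,
\begin{equation}\label{sym}
\psi+k\delta\in\Delta\quad\Longrightarrow\quad-\psi+k\delta\in\Delta .
\end{equation}
This follows by reflecting in $\psi$ if $\psi$ is anisotropic, and from (D) if $\psi$ is isotropic.

\begin{proposition}\label{sign}
There is a symmetric bilinear form $\ip{\cdot}{\cdot}:Q\times Q\to\RR$ such that every real root $\alpha$
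satisfies $\ip\alpha\alpha>0$ and, for all $\beta\in\Deo$,
\begin{equation}\label{S}
\ip\alpha\beta<0\ \Longrightarrow\ \beta+\alpha\in\Deo,\qquad\qquad
\ip\alpha\beta>0\ \Longrightarrow\ \beta-\alpha\in\Deo .
\end{equation}
If $\g$ is affine, the form can be chosen with $\ip\delta Q=0$.
\end{proposition}

\begin{proof}
The second implication is the first one for $-\alpha$. Taking orthogonal sums, we may assume that $\g$ is
indecomposable. Class (F) is treated in the Appendix, so let $\g$ be infinite dimensional.

Let $\alpha$ be anisotropic and $0\neq x\in\g_\alpha$. The space $\bigoplus_j\g_{\beta+j\alpha}$ is a direct
sum of finite dimensional irreducible modules over $\gsl_2$ or $\gosp(1|2)$. The summands $\g_{\beta+j\alpha}$
are the eigenspaces of the coroot $\alpha^\vee$, normalized by $\alpha(\alpha^\vee)=2$. Hence
\begin{equation}\label{lef}
\operatorname{ad}x:\g_\beta\to\g_{\beta+\alpha}\quad\text{is}\quad
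\begin{cases}\text{injective}&\text{if }\beta(\alpha^\vee)<0,\\
\text{surjective}&\text{if }(\beta+\alpha)(\alpha^\vee)>0.\end{cases}
\end{equation}
So if $\g$ has no isotropic root, the invariant form chosen in (C) has the required properties.

In the untwisted case of (D), extend the form for $\dot\Delta$ by placing $\delta$ in the radical.

In the twisted case, let the $\vep_i$ be orthonormal and let $\delta$ be in the radical. Suppose that
$\ip\alpha\beta<0$. Modulo $\delta$, the sum $\alpha+\beta$ is $0$, $\pm\vep_i$ or $\pm\vep_i\pm\vep_j$ with
$i\neq j$. The second possibility occurs only when the last family is present. The third occurs only when
neither summand is in the last family, and then the coefficient of $\delta$ lies in $q\ZZ$. In all cases
$\alpha+\beta\in\Deo$.
\end{proof}

\begin{proposition}\label{bracket}
If $\alpha,\beta,\alpha+\beta\in\Delta$ and at least one of them is real, then $[\g_\alpha,\g_\beta]\neq0$.
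\end{proposition}

A \emph{triple} will mean three roots with sum zero. Call a triple \emph{good} if any two of its three root
spaces have a nonzero bracket. When $\g$ has an invariant form it suffices to check one of the three
brackets, since each is nonzero exactly when the trilinear form $([x,y],z)$ is nonzero on the three spaces.
We have to show that every triple containing a real root is good.

\begin{proof}[Proof of Proposition \ref{bracket} in class {\rm(F)}]
Let $U\subset Q\otimes\RR$ be the span of the triple. Choose a linear function $f$ whose kernel meets $\Delta$
exactly in $\Delta\cap U$, and apply (B) to a small generic perturbation of $f$. Then $f\geq0$ on $\Sigma$, so
every root in $U$ is a combination of $\Sigma\cap U$. The subalgebra
$\h\oplus\bigoplus_{\gamma\in\Delta\cap U}\g_\gamma$ is therefore contragredient with simple roots
$\Sigma\cap U$, and we may replace $\g$ by it.

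In rank one the only possible triples are $\pm(\alpha,\alpha,-2\alpha)$ with $\alpha$ simple. They are good
because $\g_{\pm2\alpha}=[\g_{\pm\alpha},\g_{\pm\alpha}]$. So assume that $\g$ has rank two and that the triple
spans the plane. Then $\g$ is indecomposable. We use two rules.

\emph{Rule 1. If $\alpha,\beta,\alpha+\beta\in\Delta$ and $\alpha,\beta$ is a $\ZZ$-basis of $Q$, then
$[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$.} Apply (B) with $0<f(\alpha)\ll f(\beta)$. Then
$\Sigma=\{\alpha,\alpha'\}$ and $\beta=\alpha'+j\alpha$ with $j\geq0$. The positive part of $\g$ is generated
by $\g_\alpha$ and $\g_{\alpha'}$, so $\g_{\alpha'+i\alpha}=(\operatorname{ad}\g_\alpha)^i\g_{\alpha'}$ for all
$i\geq0$. The rule follows.

\emph{Rule 2. Let $\alpha$, $\beta_1$, $\beta_2$, $\alpha+\beta_1$ and $\alpha+\beta_1+\beta_2$ be roots, and let
$\alpha+\beta_2\notin\Deo$. If $\alpha,\beta_1$ and $\alpha+\beta_1,\beta_2$ are $\ZZ$-bases of $Q$, then
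$[\g_\alpha,\g_{\beta_1+\beta_2}]\neq0$.} Indeed, the Jacobi identity and Rule 1 give
\[
[\g_\alpha,[\g_{\beta_1},\g_{\beta_2}]]=[[\g_\alpha,\g_{\beta_1}],\g_{\beta_2}]\neq0 .
\]

By the list in the Appendix, $\Delta$ is $A_2$, $G_2$, or a set with
\begin{equation}\label{disc}
B_2\subset\Delta\subset\{(x,y)\in\ZZ^2\mid x^2+y^2\leq5\},
\end{equation}
in which $\pm2\vep_i$ are roots as soon as some root has $i$-th coordinate $\pm2$.

Rule 1 covers $A_2$. In $G_2$, with short simple root $a$ and long simple root $b$, it covers all triples
except $\pm(b,\,3a+b,\,-3a-2b)$. For these use Rule 2 with $\alpha=b$, $\beta_1=a$, $\beta_2=2a+b$.

In case \eqref{disc}, some member of the triple has even coordinate sum. After a signed permutation of the
coordinates, the triple is $(\alpha,\beta,-\alpha-\beta)$ with $\beta=(x,y)$, and one of the following holds.

\emph{Case 1: $\alpha=2\vep_1$ and $|y|=1$.} Then $\beta+\vep_1\in B_2$. Let $0\neq e\in\g_{\vep_1}$. By the
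rank one case, $e$ is odd and $[e,e]$ spans $\g_\alpha$. The operator
$\operatorname{ad}[e,e]=2(\operatorname{ad}e)^2$ is nonzero on $\g_\beta$ by two applications of Rule 1.

\emph{Case 2: $\alpha=2\vep_1$ and $|y|=2$.} Then $x=-1$, and $\beta+\vep_1=\pm2\vep_2$ is a root. The triples
$(\vep_1,\beta,-\beta-\vep_1)$ and $(\vep_1,\beta+\vep_1,-\beta-2\vep_1)$ are good by Case 1 with the
coordinates exchanged. So again $(\operatorname{ad}e)^2\g_\beta\neq0$.

\emph{Case 3: $\alpha=\vep_1+\vep_2$ and no member of the triple is $\pm2\vep_i$.} If $|x-y|=1$, use Rule 1.
The value $|x-y|=2$ would force a member $\pm2\vep_i$. The only remaining triple is
$\{(1,1),(1,-2),(-2,1)\}$. It is good by Rule 2, applied to the root $(1,-2)$ with $\beta_1=\vep_2$ and
$\beta_2=\vep_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bracket} in class {\rm(KM)}]
We may assume that $\g$ is indecomposable and infinite dimensional. A triple $(\alpha,\beta,-\alpha-\beta)$
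with $\alpha$ anisotropic is good, because one of the two conditions in \eqref{lef} holds. Every triple has an
even member and isotropic roots are odd, so all triples of real roots are good.

In the remaining case the triple contains an isotropic root and an imaginary root. Thus $\g$ is affine, and the
triple is $(\alpha,\beta,-k\delta)$ with $\alpha,\beta$ isotropic and $k\neq0$. If $\g$ is untwisted, then
$[\g_{-k\delta},\g_\alpha]\neq0$, since $\alpha$ does not vanish on $\dot\h$.

If $\g$ is twisted, we may change the signs of the $\vep_i$ so that $\alpha=\vep_i+\vep_j+a\delta$ and
$\beta=-\vep_i-\vep_j+b\delta$, with $a,b\in q\ZZ$. Put $\gamma=\vep_i$ if this is a root. Otherwise put
$\gamma=\vep_i+\vep_l$ with $l\neq i,j$. Then $\gamma$, $\beta+\gamma$ and $\alpha+\beta+\gamma$ are real roots,
while $\alpha+\gamma\notin\Deo$. Hence
$[[\g_\alpha,\g_\beta],\g_\gamma]=[\g_\alpha,[\g_\beta,\g_\gamma]]\neq0$.
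\end{proof}

\section{Graphs of Kostant roots}\label{graphs}

Fix a form as in Proposition \ref{sign} and a subgroup $L$ as in Definition \ref{def}. Every element of $L$ is
a sum of elements of $\Delta_\m=\Delta\cap L$.

\begin{definition}
For $\nu\in R$, let $\Gamma_\nu$ be the graph with vertex set $\Delta_\nu$ in which $\alpha$ and $\beta$ are
adjacent when $\beta-\alpha\in\Delta$. In that case $\beta-\alpha\in\Delta_\m$.
\end{definition}

Unlike the graphs of \cite[\S4]{DF1}, this one does not involve a base. To relate it to submodules in positive
characteristic we need a standard observation.

\begin{lemma}\label{graded}
If $\g_\nu$ has no nonzero proper $Q$-graded submodule, then it is irreducible.
\end{lemma}

\begin{proof}
In characteristic zero $\h$ separates the elements of $Q$, so all submodules are graded. Otherwise $\g_\nu$ is
finite dimensional. Order $Q$ lexicographically. The highest homogeneous components of the nonzero vectors of
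a submodule span a graded submodule of the same dimension.
\end{proof}

\begin{lemma}\label{edge}
Let $\alpha,\beta$ be adjacent in $\Gamma_\nu$, with $\dim\g_\alpha=\dim\g_\beta=1$. If one of
$\alpha,\beta,\beta-\alpha$ is real, then $\g_\alpha$ and $\g_\beta$ generate the same $\m$-submodule.
\end{lemma}

\begin{proof}
Proposition \ref{bracket} gives $[\g_{\beta-\alpha},\g_\alpha]=\g_\beta$ and
$[\g_{\alpha-\beta},\g_\beta]=\g_\alpha$.
\end{proof}

\begin{proposition}\label{conn1}
If $\nu\in R$ is real, then $\Gamma_\nu$ is connected.
\end{proposition}

\begin{proof}
Let $\alpha,\beta\in\Delta_\nu$, and write $\beta=\alpha+\psi_1+\dots+\psi_n$ with $\psi_j\in\Delta_\m$. We
join $\alpha$ to $\beta$ by induction on $n$. The root $\alpha$ is real. If $\ip\alpha{\psi_j}<0$ for some $j$,
then $\alpha+\psi_j\in\Deo$ by \eqref{S}. This element lies over $\nu\neq0$, so it is a vertex adjacent to
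$\alpha$, and the induction hypothesis joins it to $\beta$. Otherwise $\ip\alpha\beta\geq\ip\alpha\alpha>0$.
Then $\beta-\alpha\in\Deo$, so $\alpha$ and $\beta$ are equal or adjacent.
\end{proof}

\begin{proposition}\label{conn2}
Suppose that all roots of $\m$ are real. Let $\nu_1+\dots+\nu_r=0$ with $\nu_i\in R$, and let $K_i$ be a
connected component of $\Gamma_{\nu_i}$. Then there are $\alpha_i\in K_i$ with $\alpha_1+\dots+\alpha_r=0$.
In particular, $\Gamma_\nu$ is connected for every $\nu\in R$.
\end{proposition}

\begin{proof}
Among all relations
\[
\alpha_1+\dots+\alpha_r+\psi_1+\dots+\psi_n=0,\qquad\alpha_i\in K_i,\quad\psi_j\in\Delta_\m,
\]
choose one with $n$ minimal. Suppose that $n>0$. Since $\ip{\psi_1}{\psi_1}>0$, the root $\psi_1$ has negative
product with another summand. If that summand is $\alpha_i$, then $\alpha_i+\psi_1\in K_i$. If it is $\psi_j$,
then $\psi_j+\psi_1\in\Delta_\m\cup\{0\}$. Either way $n$ can be lowered, a contradiction.

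For the last assertion, let $K,K'$ be components of $\Gamma_\nu$. Applying the first assertion to $K$ and to
the component $-K'$ of $\Gamma_{-\nu}$ gives $K\cap K'\neq\emptyset$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proofs}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
{\bf(i)} By Proposition \ref{conn1} and Lemma \ref{edge}, every root space in $\g_\nu$ generates $\g_\nu$.
These root spaces are one dimensional, so every nonzero graded submodule contains one of them. Now apply
Lemma \ref{graded}.

\medskip\noindent
{\bf(ii)} Label $\mu,\nu,-\mu-\nu$ as $\nu_1,\nu_2,\nu_3$, in such an order that $\nu_1$ is real. Choose a
relation
\[
\alpha_1+\alpha_2+\alpha_3+\psi_1+\dots+\psi_n=0,\qquad\alpha_i\in\Delta_{\nu_i},\quad\psi_j\in\Delta_\m,
\]
with $n$ minimal. Then $\ip{\alpha_1}{\psi_j}\geq0$ for all $j$, since otherwise $\alpha_1+\psi_j$ could
replace $\alpha_1$. As $\ip{\alpha_1}{\alpha_1}>0$, we have $\ip{\alpha_1}{\alpha_2}<0$, after exchanging the
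indices $2$ and $3$ if necessary. So $-\alpha_1-\alpha_2\in\Deo$. It lies over $\nu_3\neq0$ and is therefore a
root. The triple $(\alpha_1,\alpha_2,-\alpha_1-\alpha_2)$ is good by Proposition \ref{bracket}, whence
$[\g_\mu,\g_\nu]\neq0$. This bracket is a submodule of $\g_{\mu+\nu}$, so the second assertion follows from (i).

\medskip\noindent
{\bf(iii)} By induction on $k$ it suffices to show that $\mu+\nu$ or $\mu+(k-1)\nu$ lies in $\Ro$. Choose
$\beta,\beta'\in\Deo$ over $\mu$ and $\mu+k\nu$ respectively. Write
\[
\beta'-\beta=\alpha_1+\dots+\alpha_k+\psi_1+\dots+\psi_n,\qquad\alpha_i\in\Delta_\nu,\quad\psi_j\in\Delta_\m,
\]
with $n$ minimal. As above, $\ip{\alpha_i}{\psi_j}\geq0$ for all $i,j$. Put $\lambda=\alpha_1+\dots+\alpha_k$.

We claim that $\ip\lambda\lambda>0$. Partition $\{1,\dots,k\}$ into as few nonempty blocks as possible, subject
to the sum of the $\alpha_i$ over each block lying in $\Deo$. Call these sums $\gamma_1,\dots,\gamma_r$. Each
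lies over one of $\nu,\dots,k\nu$, so it is a real root. By \eqref{S} and the minimality of $r$, we have
$\ip{\gamma_a}{\gamma_b}\geq0$ for $a\neq b$. Since $\lambda=\gamma_1+\dots+\gamma_r$, the claim follows.

Thus $\ip\lambda{\beta'-\beta}\geq\ip\lambda\lambda>0$. So for some $i$ either $\ip{\alpha_i}\beta<0$ or
$\ip{\alpha_i}{\beta'}>0$. Accordingly $\beta+\alpha_i\in\Deo$ or $\beta'-\alpha_i\in\Deo$, as required.

\medskip\noindent
{\bf(iv)} Relations lift by Proposition \ref{conn2}. The same proposition shows that $\Gamma_\nu$ is connected.
The difference of two adjacent vertices is a root of $\m$, hence real. If all root spaces in $\g_\nu$ are one
dimensional, then Lemma \ref{edge} applies to every edge, and we conclude as in (i).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
We first show that $\Delta\cap L=\Delta_\m$. Let $\gamma=\psi_1+\dots+\psi_n$ be a root, with
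$\psi_j\in\Delta_\m$, and use induction on $n$. Since $\ip\gamma\gamma>0$, we have $\ip{\psi_j}\gamma>0$ for
some $j$. So $\gamma-\psi_j\in\Deo$. If this is zero, we are done. Otherwise it lies in $\Delta_\m$ by
induction, and Proposition \ref{bracket} gives $\g_\gamma=[\g_{\psi_j},\g_{\gamma-\psi_j}]\subset\m$.

Thus $\m$ is the subalgebra of Definition \ref{def}. In class (F) the only imaginary element of $Q/L$ is $0$,
so (i)--(iii) follow from Theorem \ref{main1}.
\end{proof}

\begin{remark}
The restrictions in these theorems cannot simply be dropped. For $\g$ of type $A_2^{(1)}$ and $L=0$, the module
$\g_\delta$ is reducible and $[\g_\delta,\g_\delta]=0\neq\g_{2\delta}$. For $\g=\mathfrak{sp}_8$, let $L$ be
generated by the long roots, and put $\mu=\pi(\vep_1+\vep_2)$ and $\nu=\pi(\vep_3+\vep_4)$. Then $\nu$ has
order $2$ and $\mu+2\nu=\mu\in R$, but $\mu+\nu\notin\Ro$.
\end{remark}

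\section{Proof of Theorem \ref{main3}}\label{affine}

Since $L\cap\ZZ\delta=0$, all roots of $\m$ are real, and $k\delta$ is the only imaginary vertex of
$\Gamma_\nu$. Set
\[
Z=\g_{k\delta},\qquad\Phi=\{\psi\in\Delta_\m\mid\psi+k\delta\in\Delta\},\qquad
Z_\psi=[\g_{-\psi},\g_{\psi+k\delta}]\quad(\psi\in\Phi).
\]
By \eqref{sym}, $\Phi=-\Phi$. By Proposition \ref{bracket}, each $Z_\psi$ is a line in $Z$, and
$[\g_\psi,Z]=\g_{\psi+k\delta}$.

\begin{lemma}\label{meet}
The space $Z$ generates $\g_\nu$, and every nonzero submodule of $\g_\nu$ meets $Z$ nontrivially.
\end{lemma}

\begin{proof}
The graph $\Gamma_\nu$ is connected by Proposition \ref{conn2}. So every real vertex $\alpha$ is joined, through
real vertices, to a neighbor $\psi+k\delta$ of $k\delta$. By Lemma \ref{edge}, $\g_\alpha$ and
$\g_{\psi+k\delta}$ generate the same submodule. This submodule contains $Z_\psi$ and lies in the submodule
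generated by $Z$. Both assertions follow, since all submodules are graded.
\end{proof}

Fix a component $\Psi$ of $\Delta_\m$. By its definition $\Psi=-\Psi$, and a root that is a sum or a difference
of two elements of $\Psi$ lies in $\Psi$. Make $\Phi_1=\Phi\cap\Psi$ into a graph by joining $\psi$ and $\psi'$
when $\psi-\psi'\in\Delta$.

\begin{lemma}\label{two}
If $K$ is a connected component of $\Phi_1$, then $\Phi_1=K\cup-K$.
\end{lemma}

\begin{proof}
The set $C=K\cup-K$ is a union of components of $\Phi_1$. Let $U$ be its real span, and let $U^\perp$ be the
orthogonal space for $\ip\cdot\cdot$.

Suppose that $\varphi\in\Psi$ is not in $U^\perp$. Choose $\psi\in C$ with $\ip\varphi\psi<0$. If
$\varphi\neq-\psi$, apply \eqref{S} to the pairs $\varphi,\psi$ and $\varphi,\psi+k\delta$. It shows that
$\varphi+\psi\in\Phi_1$. This vertex is adjacent to $\psi$, so it lies in $C$. In either case $\varphi\in U$.

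Thus $\Psi\subset U\cup U^\perp$, and no real root lies in both spaces. Let $\varphi\in\Psi\cap U$ and
$\varphi'\in\Psi\cap U^\perp$. Then $\varphi\pm\varphi'$ lie in neither space, so they are not in $\Deo$.
Since $\Psi$ is a single component and meets $U$, we get $\Psi\subset U$.

Finally let $\psi\in\Phi_1$. Then $\psi\notin U^\perp$, so $\ip\psi{\psi'}>0$ for some $\psi'\in C$. By
\eqref{S}, $\psi$ is equal or adjacent to $\psi'$. Hence $\psi\in C$.
\end{proof}

\begin{lemma}\label{iso}
If all roots in $\Phi_1$ are isotropic, then the lines $Z_\psi$, $\psi\in\Phi_1$, coincide.
\end{lemma}

\begin{proof}
Let $\psi,\psi'\in\Phi_1$ be adjacent. Both are odd, so $\varphi=\psi-\psi'$ is an even root in $\Psi$, and
$-\varphi\notin\Phi$. Hence $[\g_{-\psi},\g_{\psi'+k\delta}]\subset\g_{-\varphi+k\delta}=0$. Proposition
\ref{bracket} and the Jacobi identity now give
\[
Z_\psi=[\g_{-\psi},[\g_\varphi,\g_{\psi'+k\delta}]]=[[\g_{-\psi},\g_\varphi],\g_{\psi'+k\delta}]=Z_{\psi'} .
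\]

By Lemma \ref{two} it remains to show that $Z_\psi=Z_{-\psi}$. Let $x$ and $y$ span $\g_\psi$ and $\g_{-\psi}$.
Choose $z\in Z$ with $[z,x]\neq0$ and $[z,y]\neq0$; each condition excludes only a hyperplane. The element
$[x,y]\in\h$ commutes with $z$, because $(\delta,\psi)=0$. Therefore $[[z,x],y]=\pm[x,[z,y]]$. The left side
spans $Z_\psi$ and the right side spans $Z_{-\psi}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
If $\dim Z=1$, then $\g_\nu$ is irreducible by Lemma \ref{meet}. Assume that $\dim Z\geq2$.

Suppose that $\g_\nu$ is irreducible. Some root space of $\m$ acts nontrivially on it, since otherwise every
line in $Z$ would be a submodule. So $N=\sum_{\psi\in\Psi}[\g_\psi,\g_\nu]$ is nonzero for some component
$\Psi$. Root spaces from different components commute, so $N$ is an $\m$-submodule. Hence $N=\g_\nu$. Taking the
part of degree $k\delta$ gives \eqref{span}.

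Conversely, assume \eqref{span}, that is, $Z=\sum_{\psi\in\Phi_1}Z_\psi$. By Lemma \ref{iso} there is an
anisotropic $\psi_0\in\Phi_1$. The weights of any submodule of $\g_\nu$ are stable under the reflection in
$\psi_0$, by (C). So $\g_{\psi_0+k\delta}$ and $\g_{-\psi_0+k\delta}$ generate the same submodule. By Lemmas
\ref{edge} and \ref{two}, all the spaces $\g_{\psi+k\delta}$ with $\psi\in\Phi_1$ generate this submodule. It
contains $Z$, so it equals $\g_\nu$ by Lemma \ref{meet}.

Now let $N$ be any nonzero submodule, and choose $0\neq z\in N\cap Z$. Applying $\omega$ to \eqref{span} gives
$\g_{-k\delta}=\sum_{\psi\in\Phi_1}[\g_\psi,\g_{-\psi-k\delta}]$. The invariant form pairs $Z$ and
$\g_{-k\delta}$ nondegenerately, so $([z,\g_\psi],\g_{-\psi-k\delta})\neq0$ for some $\psi\in\Phi_1$. Then
$\g_{\psi+k\delta}=[\g_\psi,z]\subset N$, and $N=\g_\nu$.
\end{proof}

\begin{remark}
For an untwisted $\g$, the line $Z_\psi$ is spanned by $h_\psi\otimes t^k$, where $h_\psi\in\dot\h$ is dual to
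$\psi|_{\dot\h}$. So \eqref{span} says that the roots in $\Psi$ span $\dot\h^*$. For example, in $E_8^{(1)}$ the
module $\g_{\pi(\delta)}$ is irreducible for the Levi subalgebra of type $D_8$ and reducible for the one of type
$E_7+A_1$. Both modules contain a root space of dimension $8$.
\end{remark}

\section{Arbitrary gradings and $\gpsl(n|n)$}\label{appl}

The hypothesis $\gt=\gz(\m)$ of \cite{DF1}, and our hypothesis that $L$ is generated by roots, can be omitted
if irreducibility is replaced by an explicit decomposition.

\begin{corollary}
Let $\g$ be in class {\rm(F)} or {\rm(KM)}, and let $\chi:Q\to G$ be a homomorphism to an abelian group. Let
$\g=\bigoplus_{a\in G}\g^a$ be the induced grading and put $\m=\g^0$. If $a\neq0$ is not the image of an
imaginary root, then $\g^a$ is a direct sum of irreducible $\m$-modules, one for each class of
$\Delta\cap\chi^{-1}(a)$ modulo $\ZZ\Delta_\m$.
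\end{corollary}

\begin{proof}
Put $L=\ZZ\Delta_\m\subset\ker\chi$. Then $\Delta\cap L=\Delta_\m$, and $\g^a$ is a direct sum of spaces $\g_\nu$
with $\nu$ real. Apply Theorem \ref{main1}(i).
\end{proof}

The last remark of \cite[\S5]{DF1} shows by example that irreducibility can fail for $\gpsl(n|n)$, which is not
contragredient. All such failures can be listed.

Let $\KK=\CC$ and $n\geq2$. Let $\gt$ be a subspace of the diagonal subalgebra of $\gpsl(n|n)$ that equals the
center of its centralizer $\bar\m$, and let $\tilde\gt$ be its preimage in $\gsl(n|n)$. Write
$\CC^{n|n}=V_1\oplus\dots\oplus V_r$ for the decomposition into eigenspaces of $\tilde\gt$, and put
$s_i=\operatorname{sdim}V_i$.

\begin{proposition}
Every $\gt$-root space of $\gpsl(n|n)$ is an irreducible $\bar\m$-module or a direct sum of two such modules. A
reducible one exists if and only if the nonzero $s_i$, in some order, form a vector proportional to $(1,1,-2)$
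or to $(1,1,-1,-1)$.
\end{proposition}

\begin{proof}
Let $\m=\bigoplus_i\ggl(V_i)$, so that $\bar\m$ is the image of $\m\cap\gsl(n|n)$. For $i\neq j$ the space
$\operatorname{Hom}(V_j,V_i)$ is irreducible over $\m$. Its graded subspaces are $\h$-stable, so it has no
nonzero proper graded $\bar\m$-submodule. By the argument with highest components in Lemma \ref{graded}, it is
irreducible over $\bar\m$. Its $\gt$-weight is $u_i-u_j$, where $u_i$ is the character of $\tilde\gt$ on $V_i$.

Since $\gt=\gz(\bar\m)$, the space $\tilde\gt$ consists of all operators of supertrace zero that are scalar on
each $V_i$. So the linear relations among the $u_i$ are the multiples of $\sum s_iu_i=0$. The $u_i$ are
distinct. Hence an equality $u_i-u_j=u_k-u_l$ with $(i,j)\neq(k,l)$ is a relation whose nonzero coefficients
are $\pm(1,1,-2)$ or $(1,1,-1,-1)$. Conversely, every relation of this shape gives such an equality. Up to sign
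there is at most one coefficient vector $v$ of this shape. Three pairs with the same weight would give three
integer vectors whose pairwise differences are all $\pm v$, which is impossible.
\end{proof}

\section*{Appendix. Proposition \ref{sign} for finite dimensional superalgebras}

Let $\g$ be indecomposable and in class (F). By the classification of Kac in characteristic zero \cite{Ka77},
and of Bouarroudj, Grozman and Leites in positive characteristic \cite{BGL}, the set $\Delta$ is linearly
isomorphic to one of the following.

\begin{itemize}
\item[-] A reduced root system. This includes $\gsl(m|n)$, $\ggl(n|n)$ and the Brown algebras of rank two.
\item[-] A set $X\cup\{\pm2\vep_i\mid i\in J\}$ with $X=B_N$ or $D_N$ and $J\subset\{1,\dots,N\}$. This
includes $\gosp(m|2n)$ and $D(2,1;a)$.
\item[-] A set in the table below. Explicit lists of roots and descriptions of the even and odd parts are given
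in \cite{BLLS}. For the decomposition of $\br(3)$ into $\mathfrak{so}_7$ and its spin module, see \cite{El}.
\end{itemize}

The modular root systems are known to be closely related to quotients of ordinary root systems
\cite{CL,Kan,APS}, and such quotients satisfy \eqref{S} by \cite{Ko,DF2}. We verify \eqref{S} directly.

Except in row 8, the $\vep_i$ are orthonormal. The vector $\eta$ is orthogonal to $B_n$ or $X$, and
$|v|^2=\ip vv$. Put $S_n=\{\pm\frac12\}^n$. Let $T_n$ be the set of vectors in $\{0,\pm1\}^n$ with an odd number
of nonzero coordinates. In rows 4 and 5 the shortest roots of $X$ have $|\alpha|^2=2$, and $X_s$ consists of
these roots and $0$. In row 5, $O$ is a minuscule Weyl orbit with $20$, $32$ or $56$ elements respectively. It
satisfies $O=-O$, and its elements have $|\beta|^2=\frac32$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}\hline
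&$\g$&$\Delta$&parameters\\\hline
1&$\br(3)$, $\el(5;5)$, $\g(6,6)$&$B_n\cup S_n$&$n=3,5,6$\\
2&$F(4)$, $\el(5;3)$&$B_n\cup\{\pm2\eta\}\cup(S_n\pm\eta)$&$n=3,4$; $|\eta|^2=\frac12$\\
3&$\g(3,3)$&$B_n\cup(S_n\pm\eta)$&$n=3$; $|\eta|^2=\frac34$\\
4&$\g(2,3)$, $G(3)$, $\g(4,3)$, $\g(8,3)$&$X\cup\{\pm2\eta\}\cup(X_s\pm\eta)$&$X=A_2,G_2,C_3,F_4$;\\
&&&$|\eta|^2=1$\\
5&$\g(2,6)$, $\g(4,6)$, $\g(8,6)$&$X\cup O$&$X=A_5,D_6,E_7$\\
6&$\g(1,6)$, $\g(3,6)$&$C_n\cup T_n$&$n=3,4$\\
7&$\brj(2;5)$&$\{v\in\ZZ^2\mid0<|v|^2\leq5\}$&\\
8&$\brj(2;3)$&$BC_2\cup\{\pm2\vep_1\pm\vep_2\}$&see below\\\hline
\end{tabular}
\end{center}

All the forms are positive definite. Let $\alpha,\beta\in\Delta$ with $\ip\alpha\beta<0$. We must show that
$\alpha+\beta\in\Deo$.

\medskip\noindent{\bf A.1. The classical cases.}
For a root system the assertion is standard. For $X\cup\{\pm2\vep_i\mid i\in J\}$, the sum $\alpha+\beta$ is $0$,
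$\pm\vep_i\pm\vep_j$ with $i\neq j$, or $\pm\vep_i$. The last possibility requires $X=B_N$. So
$\alpha+\beta\in X\cup\{0\}$.

In rows 1--6 write $\Delta=Y\cup P$, where $P$ is the last set in the displayed union. Then $Y$ is a root
system, and two cases remain.

\medskip\noindent{\bf A.2. Rows 1--6 with $\alpha\in Y$ and $\beta\in P$.}
In rows 1, 2, 3 and 5, and for $\alpha=\pm2\eta$ in row 4, we have $2\ip\alpha\beta/|\alpha|^2=-1$. So
$\alpha+\beta$ is the reflection of $\beta$ in $\alpha$, and it lies in $P$.

In row 4 let $\alpha\in X$ and $\beta=s\pm\eta$. Then $\alpha+s\in X\cup\{0\}$, and $|\alpha+s|^2\leq|s|^2$
because $2\ip\alpha s\leq-|\alpha|^2$. So $\alpha+s\in X_s$.

In row 6, up to a signed permutation, $\alpha=2\vep_1$ or $\alpha=\vep_1+\vep_2$. In the first case
$\beta_1=-1$, and in the second $\beta_1,\beta_2\leq0$. So $\alpha+\beta$ lies in $\{0,\pm1\}^n$ and has odd
coordinate sum. Hence it is in $T_n$.

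\medskip\noindent{\bf A.3. Rows 1--6 with $\alpha,\beta\in P$.}
\emph{Rows 1--3.} Suppose that $s,s'\in S_n$ agree in exactly $d$ coordinates. Then $\ip s{s'}=(2d-n)/4$, and
$s+s'\in B_n\cup\{0\}$ if $d\leq2$. In row 1 a negative product gives $d<n/2\leq3$. In rows 2 and 3, for
$\alpha=s+\eta$ and $\beta=s'-\eta$, it gives $d<n/2+2|\eta|^2\leq3$. If $\eta$ has the same sign in $\alpha$ and
$\beta$, it gives $d<n/2-2|\eta|^2$. This is impossible in row 3. In row 2 it forces $d=0$, so that
$\alpha+\beta=\pm2\eta$.

\emph{Row 4.} Let $s,s'\in X_s$ be the components of $\alpha,\beta$ orthogonal to $\eta$. If $\eta$ has the same
sign in both, then $\ip s{s'}<-1$. So $s'=-s$ and $\alpha+\beta=\pm2\eta$. Otherwise $\ip s{s'}\leq0$ and
$\alpha+\beta=s+s'$. The only case needing comment is that of two orthogonal short roots. There are no such
pairs in $A_2$ or $G_2$, and in $C_3$ and $F_4$ their sum is a long root.

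\emph{Row 5.} The sum $\alpha+\beta$ lies in the root lattice of $X$, and $|\alpha+\beta|^2<3$. So it is a root
of $X$ or zero.

\emph{Row 6.} The sum $\alpha+\beta\in\ZZ^n$ has even coordinate sum, and $|\alpha+\beta|^2\leq4$. If
$|\alpha+\beta|^2\leq2$, it lies in $C_n\cup\{0\}$. Otherwise $|\alpha|^2=|\beta|^2=3$ and $\ip\alpha\beta=-1$.
Since $n\leq4$, two distinct supports of size three share exactly two indices, which would make the product
even. So the supports are equal, and $\alpha+\beta=\pm2\vep_i$.

\medskip\noindent{\bf A.4. Row 7.}
We have $|\alpha+\beta|^2\leq8$, with equality only if $|\alpha|^2=|\beta|^2=5$ and $\ip\alpha\beta=-1$. The
product of two vectors of $\ZZ^2$ with $|v|^2=5$ is $0,\pm3,\pm4$ or $\pm5$, so equality does not occur. Neither
$6$ nor $7$ is a sum of two squares. Hence $|\alpha+\beta|^2\leq5$.

\medskip\noindent{\bf A.5. Row 8.}
Here $\Deo=\{(x,y)\in\ZZ^2\mid|x|\leq2,\ |y|\leq1\}\cup\{(0,\pm2)\}$. For $\alpha=(x,y)$ and $\beta=(x',y')$
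put $\ip\alpha\beta=xx'+2yy'$. If one of the two roots is $(0,\pm2)$, then $yy'<0$, and $\alpha+\beta$ lies in
the rectangle. Suppose that both lie in the rectangle. The inequality $|x+x'|\geq3$ would give $xx'\geq2$ and
$\ip\alpha\beta\geq0$, so $|x+x'|\leq2$. If $|y+y'|=2$, then $xx'<-2$. This forces $x'=-x$, and
$\alpha+\beta=(0,\pm2)$.

This completes the proof of Proposition \ref{sign}. \qed

\end{document}
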